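\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Observables of coloured stochastic vertex models\\ between two open walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

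\begin{abstract}
We compute the joint $q$-moments of all coloured height functions, along any
down-right path, for the stochastic six vertex model in a diagonal strip with
two open walls. The rapidities and the four wall parameters are generic and
otherwise arbitrary. A moment of order $m$ is a finite sum of $m$-fold contour
integrals, indexed by elements of the affine Weyl group of type $C_m$. In a
half-quadrant we obtain a single integral, and in a quadrant we recover the
formulas of Borodin--Wheeler and Bufetov--Korotkikh. We also obtain the
finite-time $q$-moments of the current in the colour-blind strip.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Contour integral formulas for $q$-moments of height functions are a basic tool
for the integrable models of the Kardar--Parisi--Zhang class; see, for example,
\cite{BCo,BCS,BP}. For the coloured stochastic vertex models of \cite{KMMO}, the
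first such formulas are due to Borodin and Wheeler \cite[Theorem 1.1]{BW}. They
worked in a quadrant, and wrote the averages of certain linear combinations
$\mathcal O_\mu$ of $q$-moments of order $m$ as $m$-fold integrals. Bufetov and
Korotkikh \cite{BK} then obtained the individual moments, at the points of a
down-right path, for skew domains and arbitrary rapidities. Their proof rests on
a local relation that extends the four point relation of \cite{BG}.

In both works a path keeps its colour for ever. Less is known when the domain is
bounded by an open diagonal wall, at which paths are created, removed or
recoloured. For one colour and one wall, exact formulas can be found in
\cite{BBCW,BC,GGMW}. Coloured models with one wall are random walks on Hecke
algebras of type $B$ \cite{Buf}; their symmetries and stationary measures were
studied in \cite{He,BT}. The model with two walls is the vertex model version of
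the open asymmetric simple exclusion process (ASEP) on a segment, and its
stationary measure was found in \cite{Yang}. We know of no finite-time moment
formula for it, even with one colour.

In this paper we extend the theorems of \cite{BW,BK} to the coloured model with
two walls. We impose no relation between the wall parameters, and the number of
integration variables is still the order of the moment. We begin by defining
the model.

Fix $0<q<1$, an integer $N\ge1$, nonzero complex numbers $x_j=x_{j+N}$, $j\in\Z$,
and complex wall parameters $\alpha_0,\beta_0,\alpha_N,\beta_N$. We assume
throughout that
\begin{equation}\label{eq:generic}
x_ix_j,\quad \alpha_0/x_j,\quad \beta_0/x_j,\quad \alpha_N/x_j,\quad \beta_N/x_j
\quad\text{are not integer powers of }q .
\end{equation}
The vertices of the strip are the points $(i,j)\in\Z^2$ with $0\le i-j\le N$.
Row $j$ has rapidity $x_j$ and column $i$ has rapidity $1/x_i$. The
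\emph{position} of a vertex, an edge or a face is the value of $i-j$ at its
centre. The vertices of positions $0$ and $N$ form the upper and the lower
\emph{wall}.

Each edge of the strip carries a colour from $\Z+\frac12$. Consider a vertex
$(i,j)$ of position $d$, entered by the colour $A$ from the left and by the
colour $B$ from below. On a wall one of these edges is missing, and we put $A=-B$
if $d=0$, and $B=2N-A$ if $d=N$. The vertex makes an \emph{exchange} with
probability $\p$ if $A<B$, and with probability $t_d\,\p$ if $A>B$, where
\begin{equation}\label{eq:weights}
\p=\frac{x_ix_j-1}{x_ix_j-q},\quad t_d=q\quad(0<d<N);\qquad
\p=\frac{x_j^2-1}{(x_j-\alpha_d)(x_j-\beta_d)},\quad t_d=-\alpha_d\beta_d\quad(d=0,N).
\end{equation}
In an exchange, $A$ leaves to the right and $B$ leaves upward. Otherwise $A$
leaves upward and $B$ leaves to the right. On a wall we keep only the outgoing
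edge that lies in the strip. The bulk weights are those of \cite{BW}, with the
order of colours reversed. All weights lie in $[0,1]$ if, for instance, $x_j>1$
and $0\le\alpha_d\le-\beta_d\le1$, but positivity will not be used.

We label a face by its lower left corner $(X,Y)$, and compare faces
coordinatewise. A \emph{cut} is a sequence of faces $\F=(F_0,\dots,F_N)$ such
that $F_d$ has position $d$ and $F_{d+1}-F_d\in\{(1,0),(0,-1)\}$. Fix an initial
cut $\F^0$, and give the colour $k$ to the edge of position $k$ that it crosses.
Given a cut $\F$ with $F_d\ge F^0_d$ for all $d$, we sample the vertices between
the two cuts one after another. Let $\pi(k)$ be the resulting colour of the edge
of position $k$ crossed by $\F$. Extend $\pi$ to a bijection of $\Z+\frac12$ by
$\pi(-k)=-\pi(k)$ and $\pi(2N-k)=2N-\pi(k)$. The \emph{coloured height functions}
and our observables are
\[
h(c,d)=\#\{k>d:\pi(k)<c\},\qquad Q(c,d)=q^{h(c,d)+(d-c)/2},\qquad c,d\in\Z .
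\]
For $0\le d\le N$, $h(c,d)$ is the height function of the colours below $c$ at
the face $F_d$. These heights determine $\pi$ and take finitely many values, so
the joint moments of the $Q(c,d)$ determine the law of $\pi$.

The answer has three ingredients. The first is a family of rational functions.
Put $\bar y=1/(qy)$ and $g_x(y)=\frac{1-qxy}{1-xy}$, so that
$g_x(\bar y)=q/g_{1/x}(y)$. For two faces set
\begin{equation}\label{eq:phi}
\phi\bigl((X',Y'),(X,Y);y\bigr)=\prod_{j=Y'+1}^{Y}\frac{g_{x_j}(y)}{\sqrt q}
\prod_{i=X'+1}^{X}\frac{g_{x_i}(\bar y)}{\sqrt q},
\end{equation}
where $\prod_{a+1}^{b}$ means $(\prod_{b+1}^{a})^{-1}$ if $b<a$. Extend both cuts
to all $d\in\Z$ by the reflections $(X,Y)\mapsto(Y,X)$ and
$(X,Y)\mapsto(Y+N,X-N)$ in the walls, and write
$\phi_{c,d}(y)=\phi(F^0_c,F_d;y)$.

The second ingredient is a Hecke algebra. Fix $m\ge1$ and let $W$ be the group
generated by the reflections $s_0,\dots,s_m$ in the sides of the alcove
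$\A=\{0<d_1<\dots<d_m<N\}\subset\mathbb R^m$. Thus $s_0$ sends $d_1$ to $-d_1$,
$s_m$ sends $d_m$ to $2N-d_m$, and each other $s_k$ swaps $d_k$ and $d_{k+1}$.
The group also acts on $y=(y_1,\dots,y_m)$: $s_0$ sends $y_1$ to $\bar y_1$,
$s_m$ sends $y_m$ to $\bar y_m$, and $s_k$ swaps $y_k$ and $y_{k+1}$. With
$B_d(v)=\frac{1-qv^2}{(1-\alpha_dv)(1-\beta_dv)}$, attach to the generators the
constants and functions
\[
\begin{array}{c|ccc}
s& s_0 & s_k\ \ (0<k<m) & s_m\\ \hline
\theta_s\vphantom{\Big|} & t_0/q & 1/q & t_N/q\\
P_s(y) & B_0(\bar y_1) & \dfrac{q(y_k-y_{k+1})}{y_k-qy_{k+1}} & B_N(y_m)
\end{array}
\]
Let $\mathcal H$ be the Hecke algebra of $W$, with basis $\{T_\sigma\}_{\sigma\in W}$
and relations $(T_s+1)(T_s-\theta_s)=0$. Define
$\R_\tau(y)=\sum_\sigma\R_\tau^\sigma(y)\,T_\sigma$, $\tau\in W$, recursively by
\begin{equation}\label{eq:R}
\R_{\id}=1,\qquad \R_{s\tau}(y)=\bigl(P_s(\tau y)\,(1+T_s)-1\bigr)\,\R_\tau(y).
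\end{equation}

The third ingredient is a choice of contours. Let $\bd,\be\in\Ab\cap\Z^m$. Fix
$\be^*\in\A$ such that $|e_a^*-e_a|<\frac12$ and none of the numbers $e^*_a$,
$e^*_a\pm e^*_b$ ($a\ne b$) is an integer. Given $\tau\in W$, put
$\bD=\tau^{-1}\bd$, and list the indices as $a_1,\dots,a_m$ in decreasing order
of $|D_a-e_a^*|$. For $a=a_k$, let $v_k=y_a$ if $D_a>e_a^*$, and $v_k=\bar y_a$
otherwise. The $v_k$-contour consists of positively oriented circles of radius
$\varepsilon_k$. One of them is centred at $0$. If $F_{D_a}\ge F^0_{e_a}$, there
is also one around each point of the set $\{q^{-n}x_j^{-1}:0\le n<m,\ j\in\Z\}$.
The radii satisfy $\varepsilon_1\ll\dots\ll\varepsilon_m\ll1$.

Every vector in $\Z^m$ has the form $\sigma\be$ with $\sigma\in W$ and
$\be\in\Ab\cap\Z^m$. Hence our main result covers all joint moments along $\F$.

\begin{thm}\label{thm:main}
Let $\bd,\be\in\Ab\cap\Z^m$, $\sigma\in W$ and $\bc=\sigma\be$. Then
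\begin{equation}\label{eq:main}
\E\prod_{a=1}^mQ(c_a,d_a)=\sum_{\tau\in W}\ \oint\cdots\oint\ \R^\sigma_\tau(y)\,
\prod_{a=1}^m\phi_{e_a,(\tau^{-1}\bd)_a}(y_a)\ \prod_{k=1}^m\frac{dv_k}{2\pi\sqrt{-1}\,v_k}\,,
\end{equation}
and only finitely many terms of the sum are nonzero. If no vertex of the upper
(respectively, lower) wall lies between $\F^0$ and $\F$, the same formula holds
with $s_0$ (respectively, $s_m$) removed from the generators of $W$.
\end{thm}

Formula \eqref{eq:main} is a sum over mirror images, weighted by Bethe ansatz
amplitudes. Bethe functions for reflection groups go back to \cite{GS}; see
\cite{EOS,vDEZ} for the affine case, and \cite{TW,TW2} for sums of this kind
over finite groups in the study of ASEP. Our proof adds one vertex at a time, as
in \cite{BK}, and it needs two further inputs. One is a local relation at a
wall. The other concerns the contours. In a finite Weyl group a single nesting
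order can serve all the images, but in the affine group two particles may
overtake each other in either direction. We therefore give each image its own
contours, and prove that they can be matched whenever the local relations
require it.

Several consequences are derived in Section \ref{sec:obs}. In a half-quadrant the
sum becomes a single integral, whose integrand is built with Noumi's
Demazure--Lusztig operators (Corollary \ref{cor:half}). With no wall this
integrand is the one of \cite{BK}. Columns of higher spin are allowed in both
cases (Section \ref{ssec:fusion}), so the model and the observables
$\mathcal O_\mu$ of \cite{BW} are a special case. Finally, Corollary
\ref{cor:blind} gives the $q$-moments of the current in the colour-blind strip,
started empty, with creation and removal of particles at both walls.

We do not carry out any asymptotic analysis or polymer limit. Nor do we take the
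ASEP limit $x_j\to1$, in which the contours of individual terms are pinched.

\section{Preliminaries}\label{sec:prelim}

This section records the symmetries of the model and the facts about
$\mathcal H$ that we use. For affine Weyl groups and Hecke algebras we refer to
\cite{Hum}.

\subsection{Symmetries}\label{ssec:sym}
An exchange at position $d$ composes $\pi$ with the transpositions of
$k\pm\frac12$ for all $k\in\pm d+2N\Z$. The identity
$h(c,d)-\#\{k<d:\pi(k)>c\}=c-d$ holds for $\pi=\id$ and is preserved by
exchanges. So $2h(c,d)+d-c$ counts the $k$ with $(k-d)(\pi(k)-c)<0$. This and
\eqref{eq:phi} give
\begin{equation}\label{eq:sym}
Q(c,d)=Q(-c,-d)=Q(2N-c,2N-d),\qquad
\phi_{c,d}(y)=\phi_{-c,-d}(\bar y)=\phi_{2N-c,2N-d}(\bar y).
\end{equation}
In particular,
\begin{equation}\label{eq:fold}
\prod_a\phi_{e_a,(\tau^{-1}\bd)_a}(y_a)=\prod_a\phi_{(\tau\be)_a,d_a}\bigl((\tau y)_a\bigr),
\qquad\tau\in W.
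\end{equation}
The map $(i,j)\mapsto(j+N,i)$ interchanges the two walls. It preserves all our
definitions if we also send $c\mapsto N-c$, $d\mapsto N-d$, $y\mapsto\bar y$,
swap the parameters of the walls, and reverse the order of the $m$ coordinates.
We call it the \emph{transposition symmetry}.

\subsection{Two actions of the generators}
For a generator $s$ and a function $f$ on $\Z^m$, define
\[
(E_sf)(\bc)=f(\bc^-)+\theta_sf(\bc^+).
\]
Here $\{\bc^-,\bc^+\}=\{\bc,s\bc\}$, and $\bc^-$ lies weakly on the same side of
the mirror of $s$ as $\A$. Fix $\be\in\Ab\cap\Z^m$ and associate with $f$ the
formal sum $\sum_\sigma f(\sigma\be)T_\sigma$. If $\ell(s\sigma)>\ell(\sigma)$,
then $(1+T_s)T_\sigma=T_\sigma+T_{s\sigma}$ and
$(1+T_s)T_{s\sigma}=\theta_s(T_\sigma+T_{s\sigma})$. Hence $E_s$ corresponds to
left multiplication by $1+T_s$.

On rational functions of $y$, let $(\tau f)(y)=f(\tau^{-1}y)$ and define
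\[
(\widehat E_sf)(y)=\frac{f(y)}{P_s(y)}+\frac{f(sy)}{P_s(sy)} .
\]
One checks that $P_s(y)^{-1}+P_s(sy)^{-1}=1+\theta_s$, so that
$\widehat E_s-1=\theta_s+P_s(sy)^{-1}(s-1)$. In the variables
$(\sqrt q\,y_a)^{-1}$ these are Noumi's operators, with shift parameter $1$. By
\cite{Nou} (see also \cite{Sahi}), the map $T_s\mapsto\widehat E_s-1$ is a
representation of $\mathcal H$. Both $E_s$ and $\widehat E_s$ commute with
multiplication by $s$-invariant functions.

\subsection{Yang--Baxter elements}

\begin{lem}\label{lem:R}
The recursion \eqref{eq:R} is consistent for all $s$ and $\tau$. Let $W'$ be a
finite subgroup generated by some of the $s_k$, fix a coset $W'\tau_0$, and put
$\mathcal Bf=\sum_{\tau\in W'\tau_0}f(\tau y)\R_\tau(y)$. Then
\begin{equation}\label{eq:intertwine}
\mathcal B(\widehat E_sf)=(1+T_s)\,\mathcal Bf\qquad\text{for every generator $s$ of }W'.
\end{equation}
\end{lem}

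\begin{proof}
Consistency has to be checked only on the Coxeter relations. Each of them lies
in a finite subgroup with one or two generators, which acts faithfully on $y$.
As operators, $s=\widehat E_s\circ P_s-1$. By induction on the length of a word
for $\tau$, this gives $\tau=\sum_\sigma\widehat T_\sigma\circ\R^\sigma_\tau(y)$,
where $\widehat T_\sigma$ represents $T_\sigma$ and $\R_\tau$ is computed from the
word. In such a finite subgroup the $\widehat T_\sigma$ are triangular
combinations of the group elements, with nonzero leading coefficients. They are
thus linearly independent over rational functions, and $\R_\tau$ does not depend
on the word.

By \eqref{eq:R}, $(1+T_s)\R_\tau=P_s(\tau y)^{-1}(\R_\tau+\R_{s\tau})$. Multiply
by $f(\tau y)$, sum over the coset, and replace $\tau$ by $s\tau$ in the second
term. This gives \eqref{eq:intertwine}.
\end{proof}

\section{Local relations}\label{sec:local}

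Here we show that adding a vertex has the same effect on the moments as on
products of the functions $\phi$. Away from the walls, the relation for moments
is a form of the one in \cite[Section 5]{BK}.

Suppose that the cut $\F^*$ is obtained from $\F$ by adding one vertex $(i,j)$ of
position $d$. This means that
\begin{equation}\label{eq:corner}
F_{d-1}=F_d+(0,1),\qquad F_{d+1}=F_d+(1,0),\qquad F_d^*=F_d+(1,1)=(i,j).
\end{equation}
By reflection, the same relations hold at every point of $\pm d+2N\Z$. Let
$U(\bd)$ be the function $\bc\mapsto\E\prod_aQ(c_a,d_a)$ for the cut $\F$, and
let $U^*(\bd)$ be the same function for $\F^*$. For a fixed
$\bd\in\Ab\cap\Z^m$ put
\[
f_{\bd'}(y)=\prod_a\phi(F_{d_a},F_{d'_a};y_a),\qquad
f^*(y)=\prod_a\phi(F_{d_a},F^*_{d_a};y_a).
\]

\begin{prop}\label{prop:local}
There are noncommutative polynomials $\eta_{\bd'}$ in the $E_s$ with $s\bd=\bd$
such that
\begin{equation}\label{eq:local}
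U^*(\bd)=\sum_{\bd'}\eta_{\bd'}\,U(\bd'),\qquad
f^*=\sum_{\bd'}\widehat\eta_{\bd'}\,f_{\bd'} .
\end{equation}
Here $\widehat\eta_{\bd'}$ is the same polynomial in the $\widehat E_s$. The sums
are over $\bd'\in\Ab\cap\Z^m$ that differ from $\bd$ only in the coordinates with
$d_a=d$, and there by at most one. The generator $s_0$ occurs only if $d=0$, and
$s_m$ only if $d=N$.
\end{prop}

\begin{proof}
By the transposition symmetry we may assume $d<N$. Let $d_u,\dots,d_{u+r-1}$ be
the coordinates equal to $d$; if $r=0$ there is nothing to prove. We treat two
settings together.
\begin{itemize}
\item[(O)] Condition on the configuration up to $\F$, and let $A,B$ be the colours
entering the new vertex. Put $\psi_a(k)=Q(c_a,k)$, $g^A_a=q^{\one_{A<c_a}}$ and
$g^B_a=q^{\one_{B<c_a}}$. Let $\psi^*_a$ be the value that $Q(c_a,d)$ takes after
an exchange, and let $\p^*\in\{\p,t_d\p\}$ be the probability of the exchange.
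\item[(S)] Put $\psi_a(k)=\phi(F_d,F_k;y_a)$, $g_a^A=g_{x_j}(y_a)$,
$g^B_a=g_{1/x_i}(y_a)$, $\psi^*_a=\phi(F_d,F_d^*;y_a)$ and $\p^*=1$. Read
$\widehat E_s$ for $E_s$.
\end{itemize}
In both settings
\begin{equation}\label{eq:increments}
\psi_a(d-1)=q^{-1/2}g_a^A\,\psi_a(d),\quad
\psi_a(d)=q^{-1/2}g_a^B\,\psi_a(d+1),\quad
\psi_a^*=q^{-1/2}g_a^A\,\psi_a(d+1).
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to one factor.}
For $g=g^A$ or $g=g^B$, and $0<k<m$, we have
\begin{equation}\label{eq:twobody}
qE_{s_k}(g_k-1)=g_kg_{k+1}-1 .
\end{equation}
In (O) the left side is $q(g_--1)+(g_+-1)$, where $(g_-,g_+)$ is the pair
$(g_k,g_{k+1})$ in increasing order. It equals $(1,1)$, $(1,q)$ or $(q,q)$, and
\eqref{eq:twobody} holds in each case. In (S), both sides equal
\[
\frac{(1-q)x\bigl(y_k+y_{k+1}-(1+q)xy_ky_{k+1}\bigr)}{(1-xy_k)(1-xy_{k+1})},
\]
with $x=x_j$ or $x=1/x_i$. Rewrite \eqref{eq:twobody} as
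$(qE_{s_k}-1)(g_k-1)=g_k(g_{k+1}-1)$, and set
\[
\mathsf S=\sum_{k=0}^{r-1}(qE_{s_{u+k-1}}-1)\cdots(qE_{s_u}-1),
\]
the term $k=0$ being $1$. Then $\mathsf S(g_u-1)$ telescopes to
$g_u\cdots g_{u+r-1}-1$. The product of the $\psi_a(d+1)$ over $u\le a<u+r$ is
symmetric, so it commutes with $\mathsf S$. By \eqref{eq:increments},
\begin{equation}\label{eq:reduce}
\prod_{a=u}^{u+r-1}\psi_a^*-\prod_{a=u}^{u+r-1}\psi_a(d)
=q^{-(r-1)/2}\,\mathsf S\Bigl[\bigl(\psi^*_u-\psi_u(d)\bigr)\prod_{a=u+1}^{u+r-1}\psi_a(d+1)\Bigr].
\end{equation}

\smallskip\noindent\emph{Step 2: one factor in the bulk.}
For $d>0$ we claim that
\begin{equation}\label{eq:bulk}
\p^*\bigl(\psi_u^*-\psi_u(d)\bigr)
=\p\,\bigl[\sqrt q\,\psi_u(d-1)+\sqrt q\,\psi_u(d+1)-(1+q)\psi_u(d)\bigr].
\end{equation}
After division by $\psi_u(d)$ this reads
$\p^*(g^A/g^B-1)=\p\,[g^A+q/g^B-1-q]$. In (O), both sides vanish if $g^A=g^B$,
equal $\p(q-1)$ if $A<c_u<B$, and equal $\p(1-q)$ if $B<c_u<A$. In (S), both
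sides have at most two simple poles, at $y_u=1/x_j$ and $y_u=x_i/q$. They vanish
at $0$ and $\infty$, and equal $-1$ at $y_u=x_i$. So they coincide.

\smallskip\noindent\emph{Step 3: one factor at the wall.}
For $d=0$ we have $u=1$, and we claim that
\begin{equation}\label{eq:wall}
\p^*\bigl(\psi_1^*-\psi_1(0)\bigr)
=\p\,\bigl[\sqrt q\,E_{s_0}\psi_1(1)-(1+t_0)\psi_1(0)\bigr].
\end{equation}
In (O) both sides are even in $c=c_1$ by \eqref{eq:sym}, so let $c\ge0$. Then
$E_{s_0}\psi_1(1)=Q(c,1)+(t_0/q)Q(-c,1)$ and $A=-B$. After division by
$Q(c,0)=Q(-c,0)$, the two sides of \eqref{eq:wall} are
\[
\begin{array}{lll}
|B|<c: & 0, & \p\,[1+t_0-1-t_0],\\
B>c: & \p\,(q-1), & \p\,[q+t_0-1-t_0],\\
B<-c: & t_0\p\,(q^{-1}-1),\quad & \p\,[1+t_0/q-1-t_0],
\end{array}
\]
and they agree. In (S), with $x=x_j$ and $y=y_1$, the claim is
\[
\frac{g_x(y)g_x(\bar y)}{q}-1=\p\left[\frac{g_x(y)}{B_0(y)}+\frac{g_x(\bar y)}{B_0(\bar y)}-1-t_0\right].
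\]
The right side is invariant under $y\mapsto\bar y$, so it cannot have simple poles
at the fixed points $qy^2=1$. Thus both sides have at most two simple poles, at
$1/x$ and $x/q$. Both vanish at $0$ and $\infty$, since $B_0(0)^{-1}=1$ and
$B_0(\infty)^{-1}=t_0/q$. At $y=x$ we have $g_x(\bar y)=0$, and the bracket is
\[
\frac{(1-\alpha_0x)(1-\beta_0x)}{1-x^2}-1+\alpha_0\beta_0
=-\frac{(x-\alpha_0)(x-\beta_0)}{x^2-1}=-\frac1\p .
\]
So both sides equal $-1$ there, and \eqref{eq:wall} follows.

\smallskip
Multiply \eqref{eq:reduce} by $\p^*$ and insert \eqref{eq:bulk} or
\eqref{eq:wall}. The factors with $d_a\ne d$ are not affected by the new vertex,
and they commute with all the operators that occur. In (O), multiply by these
factors and take the expectation. We obtain \eqref{eq:local}, with the same
polynomials in both settings.
\end{proof}

\section{Contour integrals}\label{sec:integrals}

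We now study a single term of \eqref{eq:main}. Fix the cuts, $\be$, $\bd$ and
$\tau$, and put $\bD=\tau^{-1}\bd$.

\subsection{Chambers}
A \emph{chamber} is an ordering $a_1,\dots,a_m$ of the indices together with
signs $\epsilon_1,\dots,\epsilon_m$. Let $\xi_k$ be $\epsilon_k$ times the
$a_k$th coordinate on $\mathbb R^m$. We identify the chamber with the cone
$\xi_1>\dots>\xi_m>0$. Put $v_k=y_{a_k}$ if $\epsilon_k=1$, and
$v_k=\bar y_{a_k}$ otherwise. Also put
\[
(c^k,d^k)=\epsilon_k(e_{a_k},D_{a_k}),\qquad (\chi_k,\rho_k)=F_{d^k}-F^0_{c^k}.
\]
Reversing the sign $\epsilon_k$ swaps $\chi_k$ and $\rho_k$. By \eqref{eq:sym},
the integrand of \eqref{eq:main} contains the factor $\phi_{c^k,d^k}(v_k)$. Up to
a constant, it is a product of $\rho_k$ functions $g_x(v_k)$ and $\chi_k$
functions $g_x(\bar v_k)$, where a negative number stands for inverses.

Call the chamber \emph{admissible} for $\tau$ if every reflecting hyperplane that
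separates $\A$ from $\tau^{-1}\A$ is a level set of one of the forms $\xi_k$,
$\xi_k\pm\xi_l$ ($k<l$), and this form is smaller on $\A$ than on $\tau^{-1}\A$.
Compute $\R_\tau$ from a reduced word. Its factors correspond to the separating
hyperplanes. In an admissible chamber, the functions $P_s$ in these factors are
\begin{equation}\label{eq:factors}
\frac{q(v_k-v_l)}{v_k-qv_l}\ \text{ for }\xi_k-\xi_l,\qquad
\frac{1-qv_kv_l}{1-v_kv_l}\ \text{ for }\xi_k+\xi_l,\qquad
B_0(v_k)\text{ or }B_N(v_k)\ \text{ for }\xi_k .
\end{equation}
Each of them equals $1$ at $v_k=0$.

If a factor of the first kind occurs, we say that $k$ \emph{overtakes} $l$. In
that case $c^k\le c^l+2nN$ and $d^k\ge d^l+2nN$ for some $n\in\Z$, because
$\be\in\Ab$ and $\bD\in\tau^{-1}\Ab$. The coordinate $Y$ weakly decreases along a
cut, and both cuts have the period $(N,-N)$. Therefore
\begin{equation}\label{eq:overtake}
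\rho_k\le\rho_l\qquad\text{whenever $k$ overtakes }l .
\end{equation}

Let $Z=\{q^{-n}x_j^{-1}:n\ge0,\ j\in\Z\}$ and $\bar Z=\{\bar z:z\in Z\}$. By
\eqref{eq:generic}, $Z$ does not meet $\bar Z$ or the poles of $B_0$ and $B_N$,
and no product of two points of $Z$ equals $1$. For an admissible chamber $C$,
define $I^C_\tau(\bd)\in\mathcal H$ as an iterated residue of
\[
\R_\tau(y)\prod_{k=1}^m\phi_{c^k,d^k}(v_k)\,\frac{dv_k}{v_k}\,.
\]
For $k=1,\dots,m$ in this order, with the later variables generic, we sum the
residues in $v_k$ at $0$ and, if $\rho_k\ge0$, at the points of $Z$. The pole at
$v_k=0$ is at most simple, so that residue is the substitution $v_k=0$. By
induction, $v_k$ can be singular only at the points $q^{-n}x_j^{-1}$ with $n<k$.

The \emph{standard} chamber is the one containing $\bD-\be^*$. It is admissible,
since $\be^*\in\A$ and $\bD\in\tau^{-1}\Ab$. In it $d^k\ge c^k$, so that
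$\chi_k\ge0$. The condition $\rho_k\ge0$ is then the same as
$F_{d^k}\ge F^0_{c^k}$. We write $I_\tau(\bd)$ for the value in the standard
chamber. Its coefficient of $T_\sigma$ is the $\tau$-term of \eqref{eq:main}.

\subsection{Changing the contours}

\begin{lem}\label{lem:zero}
If $\rho_k=0$, the residues in $v_k$ at the points of $Z$ may be omitted.
\end{lem}

\begin{proof}
Expand $I^C_\tau(\bd)$ according to the point chosen for each variable. Consider
a term in which some $v_l$ with $\rho_l=0$ is sent to $Z$, and take the smallest
such $l$. The function $\phi_{c^l,d^l}$ is regular on $Z$. The only other source
of a pole of $v_l$ in $Z$ is an index $k<l$ that overtakes $l$. By
\eqref{eq:overtake} we have $\rho_k\le0$, so $v_k$ has been set to $0$, and the
corresponding factors \eqref{eq:factors} have become $1$. Hence the term vanishes.
\end{proof}

\begin{lem}\label{lem:chamber}
Let $C$ and $C'$ be admissible for $\tau$. Suppose that $F_{D_a}\ge F^0_{e_a}$
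for every index $a$ that has different signs in $C$ and $C'$. Then
$I^C_\tau(\bd)=I^{C'}_\tau(\bd)$.
\end{lem}

\begin{proof}
Join $C$ to $C'$ by a shortest sequence of adjacent chambers. It crosses only
hyperplanes that separate $C$ from $C'$. So all its chambers are admissible, and
we may assume that $C$ and $C'$ are adjacent. The linear form that changes sign
between them then contributes no factor \eqref{eq:factors}. There are two cases.

Suppose that $C'$ is obtained by swapping $v_k$ and $v_{k+1}$. Take the residues
in $v_1,\dots,v_{k-1}$. There is no denominator $v_k-qv_{k+1}$, and
$1-v_kv_{k+1}$ does not vanish on $(Z\cup\{0\})^2$. Near each point of this set,
the poles of the integrand thus lie on the two coordinate lines through the
point. So the residues in $v_k$ and $v_{k+1}$ commute.

Suppose that $C'$ is obtained by replacing $v_m$ with $\bar v_m$. By hypothesis
$\rho_m,\chi_m\ge0$, so both chambers use $Z$ for the last variable. The residues
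in $v_1,\dots,v_{m-1}$ are the same in both, and leave a rational differential
form in $v_m$. It contains no factor $B_0(v_m)$ or $B_N(v_m)$. Apart from $0$ and
$\infty$, its poles are among the points
\[
1/x_j\in Z,\qquad x_j/q\in\bar Z,\qquad z/q\in Z,\qquad 1/z\in\bar Z\qquad(z\in Z).
\]
The first two come from $\phi$ and the last two from \eqref{eq:factors}. Hence
the sum of the residues at $Z\cup\{0\}$ is minus the sum at
$\bar Z\cup\{\infty\}$. Since $d\bar v/\bar v=-dv/v$, this is the claim.
\end{proof}

\subsection{Finiteness}

\begin{lem}\label{lem:finite}
For fixed cuts and fixed $\be$, $\bd$, $\sigma$, the coefficient of $T_\sigma$ in
$I_\tau(\bd)$ vanishes for all but finitely many $\tau$.
\end{lem}

\begin{proof}
The function $X+Y$ is bounded on both cuts. So there is an integer $L$,
independent of $\tau$, such that $d^k-c^k\ge L-1$ implies $\rho_k<0$. Take a
generic $\bD^*\in\tau^{-1}\A$ so close to $\bD$ that $\bD^*-\be^*$ lies in the
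standard chamber, and put $\delta_k=\xi_k(\bD^*-\be^*)$. Call $k$ \emph{fast} if
$\delta_k>L$. The fast indices form an initial segment and have $\rho_k<0$, so
the first residues just set the fast variables to $0$.

Go from $\be^*$ to $\bD^*$ along two segments, whose displacements in the
coordinates $\xi_k$ are $\min(\delta_k,L)$ and $\max(\delta_k-L,0)$. Both
displacements lie in the closure of the chamber, so no hyperplane is crossed
twice. This gives a factorization $\tau=\tau''\tau'$ with
$\ell(\tau)=\ell(\tau'')+\ell(\tau')$. The first segment has bounded length, so
$\ell(\tau')\le K$ for some $K$ independent of $\tau$. Every hyperplane crossed by
the second segment involves a fast coordinate, and its function $P_s$ becomes $1$.
Thus $\R_\tau$ turns into $T_{\tau''}\R_{\tau'}$. This is a combination of
elements $T_\sigma$ with $\ell(\sigma)\ge\ell(\tau'')-K\ge\ell(\tau)-2K$.
\end{proof}

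\section{Observables of stochastic lattice models}\label{sec:obs}

We combine Sections \ref{sec:local} and \ref{sec:integrals} to prove the main
theorem, and then specialize it.

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\be$ and let $V(\bd)=\sum_\tau I_\tau(\bd)$. By Lemma \ref{lem:finite} this
is a well-defined formal sum of the $T_\sigma$. We must show that
$V(\bd)=\sum_\sigma U(\bd)(\sigma\be)\,T_\sigma$. We use induction on the number
of vertices between $\F^0$ and $\F$.

Let $\F=\F^0$. In the standard chamber $d^k\ge c^k$, so all $\rho_k\le0$. By
Lemma \ref{lem:zero} only the residues at $0$ contribute. They turn all the
functions \eqref{eq:factors} into $1$, and so they turn $\R_\tau$ into $T_\tau$.
Also $\phi_{c,d}(0)=q^{(d-c)/2}$. Hence
\[
I_\tau(\bd)=T_\tau\prod_aq^{|D_a-e_a|/2}=T_\tau\prod_aq^{|d_a-(\tau\be)_a|/2}.
\]
This is the required value, because $Q(c,d)=q^{|d-c|/2}$ when $\pi=\id$.

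Now let $\F^*$ be obtained from $\F$ as in \eqref{eq:corner}, and mark by a star
the quantities that refer to $\F^*$. Regard the $\eta_{\bd'}$ of Proposition
\ref{prop:local} as elements of $\mathcal H$, by putting $E_s=1+T_s$. Let $W'$ be
the finite group generated by the generators that fix $\bd$. It suffices to prove
that for each coset $O=W'\tau_0$,
\begin{equation}\label{eq:coset}
\sum_{\tau\in O}I^*_\tau(\bd)=\sum_{\bd'}\eta_{\bd'}\sum_{\tau\in O}I_\tau(\bd').
\end{equation}
Indeed, summing over the cosets then shows that $V$ obeys the first recursion in
\eqref{eq:local}.

We first compare the integrands. The point $\bD=\tau^{-1}\bd$ is the same for all
$\tau\in O$, and so is $\Xi(y)=\prod_a\phi_{e_a,D_a}(y_a)$. By \eqref{eq:fold},
the integrand of $I_\tau(\bd')$ is $\Xi(y)f_{\bd'}(\tau y)\R_\tau(y)$, and that of
$I^*_\tau(\bd)$ is $\Xi(y)f^*(\tau y)\R_\tau(y)$. By \eqref{eq:intertwine} and
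\eqref{eq:local},
\[
\Xi\,\mathcal Bf^*=\sum_{\bd'}\eta_{\bd'}\,\Xi\,\mathcal Bf_{\bd'} .
\]
So \eqref{eq:coset} holds for the integrands. It remains to show that all its
terms can be computed with the same contours.

Let $C$ be the chamber containing $\bD-\be^*$. It is the standard chamber for
$(\tau,\bd)$, and hence admissible, for every $\tau\in O$. Let
$\bD'=\tau^{-1}\bd'$, and suppose that an index $a$ has different signs in $C$
and in the standard chamber for $(\tau,\bd')$. Then $e_a^*$ lies between $D_a$ and
$D'_a$. So these are adjacent integers, one of them is $e_a$, and
$D_a\in\pm d+2N\Z$. If $e_a=D'_a$, then $F_{D'_a}\ge F^0_{e_a}$ because $\F$ lies
above $\F^0$. If $e_a=D_a$, then $F_{D'_a}\ge F_{D_a}\ge F^0_{e_a}$ by
\eqref{eq:corner}. Lemma \ref{lem:chamber} therefore gives
$I_\tau(\bd')=I^C_\tau(\bd')$.

Finally, let $\rho_k^0$ be the value of $\rho_k$ for $C$, $\bd$ and the cut $\F$.
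By \eqref{eq:corner}, in every term of \eqref{eq:coset} we have
$\rho_k\in\{\rho^0_k,\rho^0_k+1\}$. If $\rho_k^0\ge0$, all terms use $Z$ for the
variable $v_k$. If $\rho^0_k<0$, all terms may omit $Z$ for $v_k$, by Lemma
\ref{lem:zero}. This proves \eqref{eq:coset}.

If no vertex of the upper wall is added, then $s_0$ never occurs in Proposition
\ref{prop:local}, and the whole argument takes place in the subgroup generated by
the other $s_k$. The same applies to the lower wall and $s_m$.
\end{proof}

\begin{ex}
Take $N=m=1$, $x=x_1$, $\F^0=((0,0),(1,0))$ and $\F=((1,1),(2,1))$. The domain has
one vertex on each wall; call their exchange probabilities $\p_0$ and $\p_1$. Let
$e=0$, $d=1$ and $\sigma=\id$. The two elements with $\tau^{-1}d=1$ contribute
$B_1(v)$ to the sum of the $\R^{\id}_\tau$, and the two with $\tau^{-1}d=-1$
contribute $B_1(v)(B_0(v)-1)$. The other terms vanish by Lemma \ref{lem:zero}.
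Thus
\[
\E\,q^{h(0,1)}=\oint B_0(v)B_1(v)\,\frac{1-qxv}{1-xv}\Bigl(\frac{x-v}{x-qv}\Bigr)^2
\frac{dv}{2\pi\sqrt{-1}\,v}=1-(1-q)\p_0\p_1 .
\]
This agrees with the definition, since $h(0,1)=1$ exactly when both vertices
exchange.
\end{ex}

\subsection{One wall or none}
Suppose that the domain contains no vertex of the lower wall, and that
$F^0_c=(0,-c)$ for $0\le c\le L$. Thus $L$ rows enter from the left, and the upper
wall starts at the face $o=(0,0)$ above them. Put
\[
W_0=\langle s_0,\dots,s_{m-1}\rangle,\qquad
\Delta(y)=\prod_{a<b}\frac{q(y_b-y_a)}{y_b-qy_a}\cdot\frac{1-qy_ay_b}{1-y_ay_b}\ \prod_aB_0(y_a).
\]
If the domain contains no wall vertex at all, we may instead take
\[
W_0=\langle s_1,\dots,s_{m-1}\rangle,\qquad
\Delta(y)=\prod_{a<b}\frac{q(y_b-y_a)}{y_b-qy_a}.
\]
Let $w_0$ be the longest element of $W_0$. Define rational functions
$\mathsf f_\sigma$, $\sigma\in W_0$, by
\[
\mathsf f_{w_0}(y)=\prod_a\phi\bigl(F^0_{(w_0\be)_a},o;y_a\bigr),\qquad
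\mathsf f_\sigma=(\widehat E_s-\theta_s)\,\mathsf f_{s\sigma}\quad\text{if }\ell(s\sigma)>\ell(\sigma).
\]

\begin{cor}\label{cor:half}
Assume that $e_m\le L$ and that $F_{d_a}\ge o$ for all $a$. Then for
$\sigma\in W_0$ and $\bc=\sigma\be$,
\begin{equation}\label{eq:half}
\E\prod_{a=1}^mQ(c_a,d_a)=\oint\cdots\oint\Delta(y)\,\mathsf f_\sigma(y)
\prod_{a=1}^m\phi(o,F_{d_a};y_a)\,\frac{dy_a}{2\pi\sqrt{-1}\,y_a}\,.
\end{equation}
Each contour consists of small circles around $0$ and the points
$q^{-n}x_j^{-1}$, $0\le n<m$. The circles for $y_b$ are much smaller than those
for $y_a$ when $a<b$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with the group $W_0$. For each $\tau$, the chamber
with $v_k=(\tau y)_{m+1-k}$ is admissible, since it is the cone spanned by
$\tau^{-1}\A$. We have $F^0_c\le o\le F_{d_a}$ for $|c|\le L$, so all $\rho_k$ and
$\chi_k$ are nonnegative. By Lemma \ref{lem:chamber} we may use this chamber. Take
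$\tau y$ as the new integration variable and use \eqref{eq:fold}. All terms now
have the same contours, and we obtain \eqref{eq:half} with
$\Delta\,\mathsf f_\sigma$ replaced by the coefficient $\Psi_\sigma$ of $T_\sigma$
in
\[
\Psi(y)=\sum_{\tau\in W_0}\R_\tau(\tau^{-1}y)\prod_a\phi\bigl(F^0_{e_a},o;(\tau^{-1}y)_a\bigr).
\]
Only $\tau=w_0$ contributes to $\Psi_{w_0}$. The coefficient $\R^{w_0}_{w_0}$ is
the product of all the factors \eqref{eq:factors} for $W_0$, so
$\Psi_{w_0}=\Delta\,\mathsf f_{w_0}$. Next, \eqref{eq:R} gives
$(1+T_s)\Psi(y)=P_s(y)^{-1}(\Psi(y)+\Psi(sy))$. For $\ell(s\sigma)>\ell(\sigma)$,
the coefficient of $T_{s\sigma}$ in this identity is
\[
\Psi_\sigma+\theta_s\Psi_{s\sigma}=P_s(y)^{-1}\bigl(\Psi_{s\sigma}(y)+\Psi_{s\sigma}(sy)\bigr).
\]
Since $\Delta(y)/P_s(sy)$ is $s$-invariant, the right side equals
$\Delta\,\widehat E_s(\Psi_{s\sigma}/\Delta)$. So $\Psi_\sigma/\Delta$ satisfies
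the recursion that defines $\mathsf f_\sigma$.
\end{proof}

\subsection{Fusion}\label{ssec:fusion}
In Corollary \ref{cor:half} all thresholds satisfy $|c_a|\le L$. So the colours
above $L$ may be merged into a single colour, which plays the role of the absence
of a path. Consider a column of rapidity $\zeta$ that enters with this colour and
does not reach the wall. It appears in \eqref{eq:half} only through the factor
$\sqrt q\,(1-\zeta y_a)/(1-q\zeta y_a)$, for each face $F_{d_a}$ to its right.

Replace this column by $M$ columns of rapidities $q^{M-1}\zeta,\dots,q\zeta,\zeta$.
By stochastic fusion \cite[Section 2.1]{BW}, they act as one column with the
higher spin weights of \cite{BW}, with spin parameter $s=q^{-M/2}$ and
inhomogeneity $\xi=s/\zeta$. After we cancel $q^{M/2}$ from both sides, the
factor becomes
\[
\frac{1-\zeta y_a}{1-q^M\zeta y_a}=\frac{s(sy_a-\xi)}{y_a-s\xi}\,.
\]
For fixed $\zeta$ both sides of \eqref{eq:half} are rational in $q^M$. The formula
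therefore holds for generic parameters $(s,\xi)$, chosen independently in each
such column.

With no wall this is the quadrant model of \cite{BW}, with arbitrary column
inhomogeneities. There $q(\widehat E_{s_k}-\theta_{s_k})$ is the operator $T_k$ of
\cite{BK}, and the integrand of \eqref{eq:half} is that of
\cite[Theorem 1.1]{BK}; our contours are the $q$-nested variant allowed in
\cite{BW}. The observables $\mathcal O_\mu$ are linear combinations of these
moments, and the passage to the formula of \cite{BW} is carried out in
\cite[Section 8.2]{BK}.

\subsection{The colour-blind case}
Let each edge of the strip now carry either a particle or a hole. We use the same
vertex rule, with the order particle $<$ hole, and on a wall we give the missing
edge the state opposite to that of the incoming one. Thus the upper wall creates
a particle with probability $\p$ and removes one with probability $t_0\p$. The
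lower wall removes a particle with probability $\p$ and creates one with
probability $t_N\p$. Start with holes only. The \emph{current} $J$ is the function
on faces that vanishes on $\F^0$ and increases by one when an occupied edge is
crossed in the direction of decreasing position.

If $t_N=0$, this model is the projection of the coloured one that calls the
negative colours particles, and $J(F_d)=h(0,d)$. If $t_N\ne0$ this is no longer
true, but the moments can still be recovered. For $n\in\Z$ put
$\lambda(n)=\lceil|n|/2\rceil$ and
\[
w(n)=\bigl(-q^{N/2+1-m}\bigr)^{\one_{n\text{ odd}}}\;
\theta_{s_m}^{\lambda(n)}\,\theta_{s_0}^{\lambda(n)-\one_{n>0}},\qquad
\omega(\bn)=\prod_{a}w(n_a)\prod_{a<b}q^{\,1-\max(|n_a|,\,|n_b-1|)} .
\]

\begin{cor}\label{cor:blind}
Let $M$ be an integer such that $2MN$ is at least the number of vertices between
$\F^0$ and $\F$. Then for $\bd\in\Ab\cap\Z^m$,
\begin{equation}\label{eq:blind}
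\E\prod_{a=1}^mq^{J(F_{d_a})+d_a/2}
=\sum_{\bn\in\Z^m,\ |n_a|\le2M}\omega(\bn)\;\E\prod_{a=1}^mQ(Nn_a,d_a),
\end{equation}
where each expectation on the right is given by \eqref{eq:main}.
\end{cor}

\begin{proof}
Both sides are rational in $\beta_N$, so we may assume that $|t_N|$ is small. We
have $0<Q\le1$ and $|\omega(\bn)|\le K^{1+\sum|n_a|}\,|t_N|^{\sum\lambda(n_a)}$
for some constant $K$. Hence the sum extended to all $\bn\in\Z^m$ converges
absolutely. Call it $\Sigma(\bd)$.

We first describe a cancellation. Let $\bn\ne0$ and $\lambda=\max_a\lambda(n_a)$.
Among the indices with $\lambda(n_a)=\lambda$, choose the largest one with $n_a<0$,
or the smallest one if all these $n_a$ are positive. Call it $a$. Switching $|n_a|$
between $2\lambda-1$ and $2\lambda$, with the sign kept, is an involution. By the
choice of $a$, in each of the $m-1$ maxima in $\omega$ that involve $n_a$, the
argument containing $n_a$ is at least the other argument, for both values of
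$|n_a|$. So raising $|n_a|$ increases each of these maxima by one, and multiplies
$\omega$ by $-q^{-N/2}$. It multiplies $q^{|Nn_a-d_a|/2}$ by $q^{N/2}$. The two
terms therefore cancel whenever $Q(Nn_a,d_a)=q^{|Nn_a-d_a|/2}$ for both values.

Since $|\pi(k)-k|\le2MN$ for all $k$, this happens when $\lambda>M$. So
$\Sigma(\bd)$ equals the right side of \eqref{eq:blind}. For $\F=\F^0$ it happens
for every $\lambda\ge1$. Then $\Sigma(\bd)=\prod_aq^{d_a/2}$, which is the left
side.

It remains to see that both sides change in the same way when a vertex is added.
On the vectors $\bn$, the generator $s_0$ acts by $n_1\mapsto-n_1$ and $s_m$ acts
by $n_m\mapsto2-n_m$. The formula for $\omega$ shows that
$\omega(s\bn)=\theta_s\,\omega(\bn)$ whenever $N\bn$ lies strictly on the side of
the mirror of $s$ that contains $\A$. Consequently
\[
\sum_\bn\omega(\bn)(E_sf)(N\bn)=(1+\theta_s)\sum_\bn\omega(\bn)f(N\bn)
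\]
for bounded $f$. So $\Sigma$ satisfies the first recursion in \eqref{eq:local},
with every $E_s$ replaced by the number $1+\theta_s$. The left side of
\eqref{eq:blind} satisfies the same recursion. To see this, repeat the proof of
Proposition \ref{prop:local} with $\psi_a(k)=q^{J(F_k)+k/2}$. Identity
\eqref{eq:twobody} becomes $(1+q)(g-1)=g^2-1$ for $g\in\{1,q\}$. Identity
\eqref{eq:bulk} is unchanged, and \eqref{eq:wall} is its case $c=0$. For the lower
wall, combine the transposition symmetry with the interchange of particles and
holes.
\end{proof}

\begin{rmk}
For $t_N=0$ the integrands factorize completely. Take $\be=0$ in \eqref{eq:main},
multiply by the value $\theta_\sigma$ of the character $T_s\mapsto\theta_s$ on
$T_\sigma$, and sum over $\sigma$. Only $\sigma\in\langle s_0,\dots,s_{m-1}\rangle$
contribute, and they fix $\be$. The left side becomes
$\sum_\sigma\theta_\sigma$ times the left side of \eqref{eq:blind}. On the right,
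$\R^\sigma_\tau$ is replaced by the product of $(1+\theta_s)P_s-1$ over the
hyperplanes separating $\A$ from $\tau^{-1}\A$. For the form $\xi_k-\xi_l$ this is
the two-body amplitude $(qv_k-v_l)/(v_k-qv_l)$.
\end{rmk}

\end{document}
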